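\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Claw trees and their prolongations]
{Claw trees are not determined by their prolongations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Donten-Bury and Micha\l{}ek conjectured that the variety of a general group-based
model on a claw tree with $n\geq 4$ leaves is the scheme-theoretic intersection of
the varieties of its prolongations. This is known when $n$ is large enough with
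respect to the group $G$. We show that it is false, even set-theoretically, for
every abelian group of order at least $19$. Moreover, the number of leaves from
which on the equality of projective schemes holds lies between
$\frac14|G|^{1/6}$ and $2|G|^3$.
\end{abstract}

\maketitle

\section{Introduction}

Finding the phylogenetic invariants of a general group-based model, i.e.\ the
equations of the associated toric variety, reduces by~\cite{SS} to the case of claw
trees $K_{1,n}$, which have one inner vertex and $n$ leaves. This still leaves
infinitely many varieties $X_n$ for each finite abelian group $G$, and one would
like to obtain all of them from the tripod $K_{1,3}$.

Donten-Bury and Micha\l{}ek~\cite{DBM} proposed a geometric way of doing this.
Divide the leaves into two sets $S$ and $S^c$, each with at least two elements, and
replace the inner vertex by an edge separating $S$ from $S^c$. The new tree, a
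\emph{prolongation} of $K_{1,n}$, has vertices of smaller valency, and its variety
$X_S$ contains $X_n$. Their conjecture says that
\begin{equation}\label{conjecture}
X_n=\bigcap_S X_S
\end{equation}
as schemes. In its strong form, for all $n\geq 4$, it would produce the invariants
of every tree recursively from those of the tripod.

Several positive results are known. The case $G=\Z_2$ is proved in~\cite{DBM},
where it is also shown that~\eqref{conjecture} holds for all large $n$ exactly when
the ideals of the varieties $X_n$ are generated in bounded degree.
Micha\l{}ek~\cite{Mic} bounded the degree of equations defining the projective
schemes. Micha\l{}ek and Ventura~\cite{MV} did the same for the ideals, so
that~\eqref{conjecture} is true for $n$ large with respect to $G$. On the dense
torus, Casanellas, Fern\'andez-S\'anchez and Micha\l{}ek~\cite{CFSM} proved it for
all $G$ and all $n\geq 4$, using only two prolongations.

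In this note we disprove the strong form of the conjecture, and show that the number
of leaves needed for the weak form is polynomial in $|G|$, from below as well as
from above. We work over $\C$. Let $D$ be the Davenport constant of $G$: the least
number such that every sequence of $D$ elements of $G$ has a nonempty subsequence
with sum zero. Comparing partial sums shows that $D\leq |G|$.

\begin{thm}\label{theorem}
Let $G$ be a nontrivial finite abelian group.
\begin{enumerate}
\item If $n=4$ and $|G|\geq 19$, or if $n\geq 5$ and $|G|\geq 1000\,n^6$, then there
is a point which lies on every $X_S$ but not on $X_n$.
\item If $n\geq (|G|-1)(2|G|-1)D+4$, then~\eqref{conjecture} is an equality of
projective schemes.
\end{enumerate}
\end{thm}

Let $\nu(G)$ be the least $N\geq 4$ such that~\eqref{conjecture} is an equality of
projective schemes for all $n\geq N$. The strong conjecture predicts $\nu(G)=4$,
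while Theorem~\ref{theorem} gives
$$\tfrac14\,|G|^{1/6}<\nu(G)\leq 2|G|^3 .$$
In particular, no number of leaves works for all groups. The lower bound applies
equally to the set-theoretic and the ideal-theoretic readings
of~\eqref{conjecture}. The new phenomenon is part~(1). Part~(2) is an explicit form
of a known finiteness statement, and shows that part~(1) can be improved only in
the exponent and the constant. We do not determine the optimal exponent, and we do
not classify the groups of order at most $18$ for which the conjecture fails.

The note is organized as follows. Section~\ref{section_background} translates both
parts of the theorem into statements about tables of group elements.
Sections~\ref{section_four} and~\ref{section_prism} contain the counterexamples for
$n=4$ and $n\geq5$ respectively, and part~(2) is proved in
section~\ref{section_many}.

\section{Background and outline of the proof}\label{section_background}

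We first describe the ideals involved. Then we prove one lemma for each part of
Theorem~\ref{theorem}.

\subsection{Claw trees and prolongations}\label{subsection_models}
Fix $G$ and $n\geq4$. A \emph{flow} is a tuple $f=(f_1,\ldots,f_n)\in G^n$ with
$f_1+\ldots+f_n=0$. A \emph{split} is a set $S\subset\{1,\ldots,n\}$ with
$2\leq|S|\leq n-2$, and the \emph{$S$-sum} of $f$ is $f(S)=\sum_{i\in S}f_i$.

We use the Fourier coordinates of~\cite{SS}, with one variable $x_f$ for each flow.
The ideal $I$ of $X_n$ and the ideal $I_S$ of $X_S$ are the kernels of the monomial
maps
$$x_f\mapsto \prod_{i=1}^n t_{i,f_i}\qquad\text{and}\qquad
x_f\mapsto s_{f(S)}\prod_{i=1}^n t_{i,f_i}$$
respectively. Thus $I_S=I_{S^c}\subseteq I$, and the right hand side
of~\eqref{conjecture} is defined by
$$J=\sum_S I_S\subseteq I .$$

\subsection{Tables}\label{subsection_tables}
As in~\cite{MV}, we write monomials as tables.

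\begin{defn}
A \emph{table} $\cU$ is a finite multiset of flows, displayed as the rows of a
matrix with $n$ columns. Its monomial is $x^{\cU}=\prod_{f\in\cU}x_f$. Two tables
are \emph{compatible} if in each column they have the same multiset of entries.
They are \emph{$S$-compatible} if, in addition, their rows have the same multiset
of $S$-sums.
\end{defn}

By~\cite[Lem.~4.1]{Stu}, the ideal $I$ is spanned by the binomials
$x^{\cU}-x^{\cV}$ of compatible tables, and $I_S$ by those of $S$-compatible tables.

\begin{rem}\label{translation}
Adding a fixed $h\in G^n$ to all rows preserves compatibility and
$S$-compatibility. We use this in two ways. First, if $h$ is a flow, then
$x_f\mapsto x_{f+h}$ is an automorphism preserving $I$ and $J$. Second, for any
$\tau\in G$ we may replace flows by \emph{$\tau$-flows}, i.e.\ tuples with sum
$\tau$, which only renames the variables.
\end{rem}

\subsection{Saturation}\label{subsection_saturation}
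Part~(2) of Theorem~\ref{theorem} says that the saturation of $J$ with respect to
the irrelevant ideal is $I$. Since $I$ is prime, we only have to show that every
binomial $B$ as above in $I$ is multiplied into $J$ by a power of each variable. By
Remark~\ref{translation} it is enough to do this for the variable $x_0$ of the zero
flow.

Multiplying by $x_0$ allows us to shorten the rows. This device is due to
Micha\l{}ek~\cite{Mic}; see also~\cite{DB} for $G=\Z_3$. We need to check that it
uses only elements of $J$. Call a table \emph{short} if each of its rows has at
most $D$ nonzero entries.

\begin{lem}\label{short_rows}
Let $\cU$ and $\cV$ be compatible tables. There are $N\geq0$ and compatible short
tables $\cU'$, $\cV'$ such that
$x_0^N(x^{\cU}-x^{\cV})\equiv x^{\cU'}-x^{\cV'}$ modulo $J$.
\end{lem}

\begin{proof}
Let $f$ be a flow with more than $D$ nonzero entries. Its support has a nonempty
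proper subset $S$ with $f(S)=0$. Write $f=f'+f''$, where $f'$ is supported on $S$
and $f''$ on $S^c$. Both are nonzero flows, so each has at least two nonzero
entries and $S$ is a split. The tables $\{f,0\}$ and $\{f',f''\}$ are
$S$-compatible, hence $x_fx_0-x_{f'}x_{f''}\in J$.

Each such replacement uses one zero row and substitutes two rows of smaller support
for $f$. After adding sufficiently many zero rows to $\cU$ and to $\cV$, the same
number to both, we can continue until both tables are short.
\end{proof}

\subsection{Basic step: a point on all prolongations}\label{subsection_point}
For part~(1) we look for a face of the polytope of the model whose vertices satisfy
a single relation, which is broken by every prolongation.

\begin{lem}\label{point}
Let $\tau\in G$, let $\cU$ and $\cV$ be disjoint nonempty sets of $\tau$-flows
which form compatible tables, and put $\cF=\cU\cup\cV$. Assume the following.
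\begin{itemize}
\item[(i)] There are functions $w_1,\ldots,w_n\colon G\to\Z$ and a number $c$ such
that $\sum_i w_i(f_i)\geq c$ for every $\tau$-flow $f$, with equality exactly for
$f\in\cF$.
\item[(ii)] If two compatible tables have all their rows in $\cF$, then the
difference of their vectors of multiplicities is an integer multiple of $\cU-\cV$.
\item[(iii)] There is no split $S$ for which $\cU$ and $\cV$ are $S$-compatible.
\end{itemize}
Then some point lies on every $X_S$ but not on $X_n$.
\end{lem}

\begin{proof}
Choose $u\in\cU$. Define $z$ by $z_u=2$, $z_f=1$ for $f\in\cF\setminus\{u\}$, and
$z_f=0$ for $f\notin\cF$. The binomial $x^{\cU}-x^{\cV}\in I$ takes the value $1$
at $z$, so $z\notin X_n$.

Now take two $S$-compatible tables. They have the same number of rows and the same
total weight. By~(i), if one of them has a row outside $\cF$ then so does the other,
and both monomials vanish at $z$. Otherwise, by~(ii), the tables differ by
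$m(\cU-\cV)$ for an integer $m$. Comparing the $S$-sums and using~(iii) we get
$m=0$, so the tables are equal. In both cases their binomial vanishes at $z$.
Therefore $z\in X_S$.
\end{proof}

\subsection{Outline of the argument}
In section~\ref{section_four} we apply Lemma~\ref{point} to a cubic binomial on four
leaves. In section~\ref{section_prism} the rows are the vertices of a cubic
bipartite graph, the nonzero entries are its edges, and the columns are the colours
of an edge colouring. We choose the colouring to obtain~(iii), and the entries at
random to obtain~(i). In section~\ref{section_many} we start from
Lemma~\ref{short_rows} and rearrange both tables, modulo $J$, so that two chosen
columns are never nonzero in the same row. The resulting tables are $S$-compatible
for the split formed by these two columns.

\section{Four leaves}\label{section_four}

Let $n=4$ and $|G|\geq19$. In this section the indices $1,2,3$ are read modulo $3$.
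Fix a nonzero $a\in G$. We choose $y_1,y_2,y_3\in G$ such that, whenever
$\{r,s,t\}=\{1,2,3\}$,
\begin{equation}\label{conditions}
\begin{aligned}
y_t&\notin\{-a,0,a,2a\}, &\qquad y_s-y_t&\notin\{-a,0,a\},\\
y_r+y_s&\neq a, & y_r+y_s-y_t&\notin\{0,a\}.
\end{aligned}
\end{equation}
This can be done one element at a time. The conditions exclude at most $4$ values of
$y_1$, then at most $4+3+1=8$ values of $y_2$, and finally at most $4+6+2+6=18$
values of $y_3$.

Consider the following compatible tables of $a$-flows:
$$\cU=\begin{pmatrix} y_1&a&0&-y_1\\ 0&y_2&a&-y_2\\ a&0&y_3&-y_3\end{pmatrix},
\qquad
\cV=\begin{pmatrix} y_1&0&a&-y_1\\ a&y_2&0&-y_2\\ 0&a&y_3&-y_3\end{pmatrix}.$$
By~\eqref{conditions} each column consists of three different elements. We check the
assumptions of Lemma~\ref{point}.

\subsection{The face}
Let $w_i$ be $0$ on the entries of the $i$-th column and $1$ elsewhere, and let
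$c=0$. Take an $a$-flow of weight $0$, with last entry $-y_t$. Let $P$ be the set of
those $s\in\{1,2,3\}$ for which its $s$-th entry is $y_s$, and let $j\leq 3-|P|$ be
the number of its first three entries which are equal to $a$. Then
$$\sum_{s\in P}y_s-y_t=(1-j)a .$$
The first condition in~\eqref{conditions} rules out $P=\emptyset$ and $P=\{s,t\}$.
The second rules out $P=\{s\}$ with $s\neq t$, the third $P=\{1,2,3\}$, and the
fourth $P=\{r,s\}$. So $P=\{t\}$, and $j=1$ because $j\leq 2$ and $a\neq0$. Hence
the flow is the $t$-th row of $\cU$ or of $\cV$, which proves~(i).

\subsection{The relation}
For two compatible tables with rows in $\cU\cup\cV$, let $u_t$ and $v_t$ be the
differences of the multiplicities of the $t$-th row of $\cU$ and of $\cV$. Counting
the entries $y_t$ in column $t$ gives $u_t+v_t=0$, and counting the entries $a$
there gives $u_{t-1}+v_{t+1}=0$. Thus $u_1=u_2=u_3=-v_1=-v_2=-v_3$, which is~(ii).

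\subsection{The splits}
Up to taking the complement, every split is $S=\{t,4\}$ for some $t$. The multisets
of $S$-sums of $\cU$ and $\cV$ are
$$\{0,\ a-y_{t-1},\ -y_{t+1}\}\qquad\text{and}\qquad
\{0,\ -y_{t-1},\ a-y_{t+1}\}.$$
They could be equal only if $a=0$ or $y_{t-1}=y_{t+1}$. This proves~(iii), and with
it Theorem~\ref{theorem}(1) for $n=4$.

\begin{example}\label{example_12}
The conditions~\eqref{conditions} can also hold in smaller groups. For $G=\Z_{12}$
take $a=1$ and $(y_1,y_2,y_3)=(4,6,8)$. Subtracting $1$ from the last column, to
return to flows, we obtain the invariant
$$x_{4107}\,x_{0615}\,x_{1083}-x_{4017}\,x_{1605}\,x_{0183}$$
of $K_{1,4}$. It does not vanish at the point with $x_{4107}=2$, the other five of
these coordinates equal to $1$, and all remaining coordinates equal to $0$. This
point lies on the varieties of all three prolongations.
\end{example}

\section{At least five leaves, large group}\label{section_prism}

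Now let $n\geq5$ and $|G|\geq1000\,n^6$. We encode flows by an edge-coloured cubic
graph whose edges are labelled by elements of $G$. Dinu and Vodi\v{c}ka~\cite{DV}
used such graphs, with three colours and an odd cycle, to show that varieties of
tripods are usually not normal. Our graph is bipartite and has $n$ colours.

\subsection{A coloured prism}\label{subsection_colouring}
Put $q=3\binom{n-2}{2}$. Let $\Gamma$ be the graph with vertices $(t,\varepsilon)$,
where $t\in\Z_{4q}$ and $\varepsilon\in\{0,1\}$. Its edges are the \emph{rungs}
$(t,0)(t,1)$ and the \emph{rails} $(t,\varepsilon)(t+1,\varepsilon)$. The rails form
two cycles, the \emph{rims}. The graph is connected, cubic and bipartite; we call
$(t,\varepsilon)$ black if $t+\varepsilon$ is even and white otherwise. It has
$$E=12q=18(n-2)(n-3)$$
edges. A \emph{star} is the set of three edges at a vertex.

\begin{lem}\label{colouring}
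The edges of $\Gamma$ can be coloured with $1,\ldots,n$, adjacent edges receiving
different colours, so that the following holds. For every split, after possibly
replacing $S$ by $S^c$, there is an edge $e$ which is the only edge with colour in
$S$ at its black end, but not at its white end.
\end{lem}

\begin{proof}
There are $q$ ways to choose a pair $\{k,l\}\subset\{1,2,3\}$ and a pair
$\{i,j\}\subset\{1,\ldots,n\}\setminus\{k,l\}$. Assign these choices to the $q$
positions $t$ divisible by $4$. At such a position give the rung the colour $i$, the
two rails at $(t,0)$ the colours $k$ and $l$, and one of the rails at $(t,1)$ the
colour $j$. Edges coloured for different positions have no common vertex. Every
edge is adjacent to four others and $n\geq5$, so we can colour the remaining edges
greedily.

Given a split, two of the numbers $1,2,3$ lie on the same side of it, say
$k,l\notin S$. Choose different $i,j\in S$ and let $e$ be the rung at the
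corresponding position.
\end{proof}

\subsection{Labelling the edges}\label{subsection_labels}
We will build the labels from perfect matchings, about which we need two facts.

First, the complement of a perfect matching of $\Gamma$ is a union of even cycles.
Hence every perfect matching is a part of a partition of the edges into three
perfect matchings.

Second, any two disjoint edges lie in a common perfect matching. If they are rails
on different rims, extend each of them to a perfect matching of its rim. Otherwise,
for each of them which is a rail add the parallel rail on the other rim, and cover
the remaining vertices by rungs.

\begin{lem}\label{labels}
There are $\tau\in G$ and a function $\varphi$ from the edges of $\Gamma$ to $G$
such that:
\begin{itemize}
\item[(a)] for a set $Y$ of at most three edges, $\sum_{e\in Y}\varphi(e)=\tau$ if
and only if $Y$ is a star;
\item[(b)] the values $\varphi(e)$ are nonzero and pairwise different;
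\item[(c)] $2\varphi(e)\neq\tau$ for every edge $e$.
\end{itemize}
\end{lem}

\begin{proof}
For each perfect matching $M$ choose $g_M\in G$ uniformly and independently, and set
$$\tau=\sum_M g_M,\qquad \varphi(e)=\sum_{M\ni e}g_M .$$
Then every star has sum $\tau$. Each of the remaining requirements says that some
integer linear form in the $g_M$ does not vanish. We claim that each of these forms
has a coefficient equal to $\pm1$, so that it vanishes with probability $1/|G|$.

In the form $\sum_{e\in Y}\varphi(e)-\tau$ the coefficient of $g_M$ is
$|Y\cap M|-1$. If $|Y|\leq2$, then one of three disjoint perfect matchings avoids
$Y$. If $|Y|=3$ and $Y$ is not a star, then $Y$ contains two disjoint edges, because
$\Gamma$ has no triangles. Take a perfect matching containing both. Either it meets
$Y$ in exactly two edges, or it contains $Y$, and then a perfect matching disjoint
from it avoids $Y$.

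For the form $\varphi(e)$ take a perfect matching containing $e$, and for
$2\varphi(e)-\tau$ take one avoiding $e$. For $\varphi(e)-\varphi(e')$ we need one
which contains $e$ but not $e'$. If $e$ and $e'$ are adjacent, any perfect matching
containing $e$ will do. Otherwise at most two of the four edges adjacent to $e'$
meet $e$, again since there are no triangles. Take a perfect matching containing
$e$ and one of the other two. This proves the claim.

The number of forms is at most
$$1+3E+2\binom E2+\binom E3\leq\frac{(E+2)^3}{6}\leq\frac{(18n^2)^3}{6}
=972\,n^6<|G|.$$
So with positive probability none of them vanishes.
\end{proof}

\subsection{The tables}
Fix a colouring as in Lemma~\ref{colouring}, and $\tau$, $\varphi$ as in
Lemma~\ref{labels}. For a vertex $v$ let $f^v$ be the $\tau$-flow which, for each
edge $e$ at $v$, has the entry $\varphi(e)$ in the column given by the colour of
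$e$, and is zero in all other columns. By~(b) these tuples are pairwise different.
Let $\cU$ consist of the $f^v$ with $v$ black, and $\cV$ of those with $v$ white.
The two tables have the same number of rows, and every edge contributes one entry to
each of them, so they are compatible. We check the assumptions of
Lemma~\ref{point}.

(i) Put $w_i(0)=0$, put $w_i(\varphi(e))=1$ for the edges $e$ of colour $i$, and let
$w_i$ be $4$ on all other elements. This is well defined by~(b). The nonzero entries
of a $\tau$-flow of weight at most $3$ come from a set of at most three edges with
sum $\tau$. By~(a) this set is a star, so the $\tau$-flow is one of the $f^v$ and
its weight is $3$. Thus~(i) holds with $c=3$.

(ii) For an edge $e$ with ends $v$ and $v'$, the entry $\varphi(e)$ occurs only in
$f^v$ and $f^{v'}$. So for two compatible tables with rows in $\cU\cup\cV$, the
differences of multiplicities at adjacent vertices are opposite. As $\Gamma$ is
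connected, (ii) follows.

(iii) Let $S$ and $e$ be as in Lemma~\ref{colouring}; replacing $S$ by $S^c$ does
not affect $S$-compatibility. If $0$, $1$, $2$ or $3$ edges at $v$ have colours in
$S$, then $f^v(S)$ is respectively
$$0,\qquad \varphi(e'),\qquad \tau-\varphi(e'),\qquad \tau .$$
Here $e'$ is the only edge at $v$ with colour in $S$ in the second case, and the
only one with colour outside $S$ in the third. By (a), (b) and (c), the equality
$f^v(S)=\varphi(e)$ is possible only in the second case, with $e'=e$. So
$\varphi(e)$ occurs once among the $S$-sums of $\cU$ and does not occur among those
of $\cV$.

Lemma~\ref{point} now gives Theorem~\ref{theorem}(1) for $n\geq5$.

\section{Many leaves}\label{section_many}

Put $g=|G|$ and $t=(2g-1)D$, and assume that $n\geq(g-1)t+4$. By
section~\ref{subsection_saturation} it suffices to prove that
$x^{\cU}-x^{\cV}\in J$ for any two compatible short tables $\cU$ and $\cV$. Equal
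rows of a table are treated below as different rows.

\subsection{Choosing four columns}
For a column $l$ and a nonzero $b\in G$, let $m(l,b)$ be the number of entries $b$
in column $l$. It is the same for both tables. For each nonzero $b$ choose a set
$H_b$ of $t$ columns with the largest values of $m(l,b)$. These sets cover at most
$(g-1)t$ columns, so there are four different columns $i,j,i',j'$ which lie in none
of them.

\subsection{Separating two of them}

\begin{lem}\label{separation}
There is a table $\cU'$, which is $\{i',j'\}$-compatible with $\cU$, in which no
row is nonzero in both columns $i$ and $j$. The same holds for $\cV$.
\end{lem}

\begin{proof}
Call the nonzero entries of $\cU$ in columns $i$ and $j$ \emph{marked}. To each
marked entry, with value $b$ and in row $f$, we assign a \emph{partner}: an entry
$b$ of $\cU$ in a column $l\in H_b$ such that $f_l=0$. We require that all partners
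lie in different rows, and that the partners of two marked entries from the same
row lie in different columns.

We make these choices greedily. Process the marked entries in nondecreasing order
of $m(k,b)$, where $k\in\{i,j\}$ is the column and $b$ is the value. Suppose that
the current one lies in row $f$, and put $\mu=m(k,b)\geq1$. There are at most
$2(g-1)\mu$ marked entries for which this number is at most $\mu$. So fewer than
$2(g-1)\mu$ rows contain earlier partners. As $\cU$ is short, these rows have fewer
than $2(g-1)D\mu$ nonzero entries in total.

On the other hand, $f$ is nonzero in column $k\notin H_b$, hence in at most $D-1$
columns of $H_b$. At most one more column is excluded by the other marked entry of
$f$. Each of the remaining columns $l\in H_b$ has $m(l,b)\geq\mu$, because
$k\notin H_b$. Together they contain at least $(t-D)\mu=2(g-1)D\mu$ entries $b$.
One of these lies in a row not used so far, and we take it as the partner.

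Now, simultaneously for all marked entries, let the entry and its partner exchange
their columns, each staying in its own row. No two entries arrive at the same
place. Indeed, a marked entry moves to a place which held a zero, and two marked
entries of one row move to different columns. The partners move to columns $i$ and
$j$, which have been emptied, and they lie in different rows.

Fill the places left empty with zeros and call the result $\cU'$. Every row keeps
its sum and every column keeps its multiset of entries. The columns $i'$ and $j'$
are unchanged, so $\cU'$ is $\{i',j'\}$-compatible with $\cU$. The nonzero entries
of $\cU'$ in columns $i$ and $j$ are the former partners, hence no two of them lie
in the same row. The argument for $\cV$ is identical.
\end{proof}

Let $\cU'$ and $\cV'$ be given by Lemma~\ref{separation}. In each of them the
nonzero $\{i,j\}$-sums are exactly the nonzero entries of the columns $i$ and $j$.
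Since the two tables are compatible, they are $\{i,j\}$-compatible. Therefore
$$x^{\cU}-x^{\cV}=(x^{\cU}-x^{\cU'})+(x^{\cU'}-x^{\cV'})+(x^{\cV'}-x^{\cV})
\in I_{\{i',j'\}}+I_{\{i,j\}}\subseteq J .$$
This completes the proof of Theorem~\ref{theorem}.

\end{document}
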